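# A Paul–Carol game for nonlocal curvature flows, with error estimates through singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbert and Serfaty approximated integral curvature flows by a deterministic two-player game, without a rate of convergence. They asked for a simpler game which, for the fractional kernel of order $\alpha$, tends to the Paul–Carol game as $\alpha\to1$. We construct such a game and prove an algebraic error estimate that is uniform up to $\alpha=1$ and requires no regularity of the flow. For Lipschitz data, step $\varepsilon$ and $1/3\le\alpha\le1$, the error is $O(\varepsilon^{1/3})$ in dimensions 2 and 3, and $O(\varepsilon^{1/4})$ in higher dimensions. We also obtain error estimates for general kernels, for the limit of fractional mean curvature flow as $\alpha\to1$, and for the Merriman–Bence–Osher scheme.

## 1. Introduction

### 1.1 The flows

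Let $N\ge2$ and $d=N-1$. Let $K\ge0$ be an even Borel function on $\mathbb R^N$ such that $K^\delta:=K\mathbf 1_{\{|z|>\delta\}}$ is integrable for every $\delta>0$. We assume that, for every $\rho>0$,

$$q(\delta,\rho):=\sup_{|e|=1}\int_{\{|z|\le\delta,\ 2\rho|z\cdot e|\le|z|^2\}}K(z)\,dz\longrightarrow0\qquad\text{as }\delta\to0. \tag{K}$$

Write $\chi_E=\mathbf 1_E-\mathbf 1_{E^c}$. If a closed set $E$ has an exterior ball at $x\in\partial E$, its integral curvature at $x$ is

$$\kappa(x,E)=\frac12\int\big(\chi_E(x+z)+\chi_E(x-z)\big)K(z)\,dz\in[-\infty,\infty).$$

If the ball has radius at least $\rho$ and normal $e$, the integrand is positive only where $2\rho|z\cdot e|\le|z|^2$. Hence

$$\kappa(x,E)\le q(\delta,\rho)+m(x,E),\qquad\text{where}\quad m(x,E):=\int\chi_E(x+z)K^\delta(z)\,dz. \tag{1}$$

The level-set equation of the integral curvature flow, in forward time, is

$$u_t=|Du|\,\kappa\big(x,\{u(t,\cdot)\ge u(t,x)\}\big),\qquad u(0,\cdot)=g. \tag{2}$$

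That of mean curvature flow is

$$u_t=\Delta_1u:=\Delta u-\frac{D^2u(Du,Du)}{|Du|^2},\qquad u(0,\cdot)=g. \tag{3}$$

Throughout, $g$ is bounded and uniformly continuous, and $\omega_g(a)=\sup_{|x-y|\le a}|g(x)-g(y)|$. A *solution* is a bounded continuous viscosity solution. Existence is proved in [CGG, ES] for (3), and in [I] for (2) with the kernels of [IS] and with fractional kernels. (Uniformly continuous data are reached by uniform approximation.) Our estimates apply to any solution.

### 1.2 Previous results

Kohn and Serfaty [KS] proved that the Paul–Carol game, which goes back to Spencer, converges to (3). They obtained a rate for the exit-time problem in smooth strictly convex planar domains.

Imbert and Serfaty [IS, Theorem 3] constructed a game converging to (2), without a rate. They assume that $g\in W^{2,\infty}$ and that $K$ is compactly supported, is $W^{1,1}$ away from the origin, and satisfies further growth conditions. They remark that rougher data can be treated, and that unbounded supports can be reached by a second limit. In their game both players choose $C^2$ hypersurfaces, and the clock advances by an amount computed from the integral curvatures of these hypersurfaces. In [IS, §2.5] they pose the following problem.

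> Find a simpler game, and in particular a game for the kernel $(1-\alpha)|z|^{-N-\alpha}$ that converges, as $\alpha\to1$, to the original Paul–Carol game.

Other approximations of (2) are threshold dynamics [CS] and minimizing movements [CMP]. Convergence of the fractional flow to (3) is proved in [I, CDNP]. These results are qualitative.

For (3), Ishii [Is] proved the optimal rate for the Merriman–Bence–Osher (MBO) scheme while the flow is smooth. Deckelnick [De] proved an error bound for viscosity solutions for the Crandall–Lions difference scheme, which discretizes a regularized equation. Recent convergence theorems for related games and schemes are in [GK, KL].

To my knowledge, the problem above has remained open, and no rate valid through singularities was known for the Paul–Carol game, for the MBO scheme, or for any game approximating (2).

### 1.3 The game

Fix $\delta,\theta>0$ and $\varepsilon\ge0$, and let $\mu$ be the finite measure $K^\delta dz$. A token is at $x$. One round is played as follows.

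1. **Offer.** Paul offers a Borel set of jumps $A\subset\{|z|>\delta\}$. Carol may pick $z\in A$, move the token to $x+z$, and end the round.
2. **Push.** If she declines, put $p(A)=\theta\,(\mu(A)-\mu(A^c))$. The token is moved a distance at most $|p(A)|$, by Paul if $p(A)\ge0$ and by Carol otherwise.
3. **Paul–Carol move.** Paul then picks orthonormal vectors $v_1,\dots,v_d$, Carol picks signs $b_i=\pm1$, and the token moves by $\zeta_b=\sqrt2\,\varepsilon\sum_i b_iv_i$.

After $n$ rounds Paul receives from Carol the value of $g$ at the token. Step 3 alone is the Paul–Carol game, in the $N$-dimensional form given in [KS].

Let $Pg(x)=\sup_v\min_b g(x+\zeta_b)$. Let $D_pg(x)$ be the maximum of $g$ on $\bar B(x,p)$ if $p\ge0$, and its minimum on $\bar B(x,|p|)$ if $p<0$. The value of the game is $S^ng$, where

$$Sg(x)=\sup_A\ \min\Big\{\inf_{z\in A}g(x+z),\ D_{p(A)}Pg(x)\Big\}.$$

The operator $S$ is monotone and commutes with translations and with the addition of constants. It is therefore nonexpansive in the supremum norm, and $\omega_{Sg}\le\omega_g$.

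### 1.4 Results

For a fixed kernel, Step 3 can be omitted.

**Theorem 1 (general kernels).** *Assume (K), and let $u$ solve (2). Play the game with $\varepsilon=0$ and $\theta=h$. For $\rho>0$ put*

$$V=q(\delta,\rho)+\|K^\delta\|_{L^1},\qquad \Lambda_\delta(a)=\sup_{|y|\le a}\|K^\delta(\cdot+y)-K^\delta\|_{L^1}.$$

*If $4Vh\le\rho$ and $nh\,\big(q(\delta,\rho)+\Lambda_\delta(3Vh)\big)<\rho$, then*

$$\|S^ng-u(nh,\cdot)\|_\infty\le\omega_g(3\rho).$$

Translations are continuous in $L^1$. So the values converge uniformly on $[0,T]\times\mathbb R^N$ when $\delta\to0$ and $h\to0$ fast enough.

For example, suppose $K\le C|z|^{-N-\alpha}$ and $|DK|\le C|z|^{-N-\alpha-1}$ with $0<\alpha<1$. Then $q(\delta,\rho)\le C\delta^{1-\alpha}/\rho$ and $\Lambda_\delta(a)\le Ca\delta^{-1-\alpha}$. For $h\le\delta^{3(1+\alpha)/2}$, the error up to time $T$ is at most $\omega_g(C_T\delta^{(1-\alpha)/2})$.

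Theorem 1 needs neither compact support nor regularity of $K$. Condition (K) follows from the finiteness and upper semicontinuity of the curvature, on which [IS] relies: apply these two properties to the function $|x|^2$ and use Dini's theorem.

Our main result concerns the fractional kernels. For $0<\alpha\le1$, with $|B^d|$ the volume of the unit ball of $\mathbb R^d$, take

$$K_\alpha(z)=\frac{1-\alpha}{|B^d|}\,|z|^{-N-\alpha},\qquad\delta=\varepsilon,\qquad\theta=\varepsilon^{1+\alpha},$$

and call the resulting operator $S_\alpha$. Each round counts for the constant time

$$h=\frac{\theta}{1+\lambda},\qquad\text{where}\quad\lambda=2d\,\frac{1-\alpha}{1+\alpha}.$$

Let $u_\alpha$ solve (2) with kernel $K_\alpha$ if $\alpha<1$, and let $u_1$ solve (3). Put

$$\gamma_N=\begin{cases}1/3,&N=2,3,\\ 1/4,&N\ge4,\end{cases}\qquad\quad \gamma=\min\Big\{\gamma_N,\ \frac{2\alpha}{1+3\alpha}\Big\}.$$

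In particular $\gamma=\gamma_N$ for $\alpha\ge1/3$.

**Theorem 2.** *Let $0<\alpha_0\le\alpha\le1$, $\varepsilon>0$ and $n\ge1$.*

*(a) There is $C=C(N,\alpha_0)$ such that, with $t=nh$,*

$$\|S_\alpha^ng-u_\alpha(t,\cdot)\|_\infty\le\omega_g\Big(C\,t^{\frac{1-\gamma}{1+\alpha}}\,\varepsilon^{\gamma}\Big).$$

*(b) $S_1=P$ is the Paul–Carol operator, and*

$$\|S_\alpha^ng-P^ng\|_\infty\le n\,\omega_g\Big(\frac{N|B^N|}{|B^d|}\,\frac{1-\alpha}{\alpha}\,\varepsilon\Big).$$

This solves the problem of Imbert and Serfaty. At fixed $\varepsilon$, the time step and the value function tend to those of the Paul–Carol game as $\alpha\to1$, and this limit commutes with $\varepsilon\to0$. The case $\alpha=1$ of (a) is an error estimate for the original Paul–Carol game at all times.

**Corollary 3.** *If $g$ is Lipschitz and $1/2\le\alpha<1$, then*

$$\sup_{t\le T}\|u_\alpha(t,\cdot)-u_1(t,\cdot)\|_\infty\le C(N,T)\operatorname{Lip}(g)\,(1-\alpha)^{\gamma_N/(1+\gamma_N)}.$$

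Let $\Gamma_h$ be the heat kernel at time $h$. The level-set MBO operator is $\mathcal M_hg(x)=\sup\{c:(\Gamma_h*\mathbf 1_{\{g\ge c\}})(x)\ge1/2\}$.

**Theorem 4.** *In every dimension, with $t=nh$,*

$$\|\mathcal M_h^ng-u_1(t,\cdot)\|_\infty\le\omega_g\big(C(N)\,t^{1/3}h^{1/6}\big).$$

The exponents are not claimed to be optimal. We do not treat the games of [IS] for eikonal and integro-differential equations.

**Method.** We show that the distance between a level set of the solution and a level set of the game value decreases only slowly. At points where this distance is almost attained, the normal direction is almost fixed. There the equation almost commutes with mollification, although it is not convex.

Mollifying a subsolution to obtain a rate is Krylov's idea for convex equations [Kr]. Placing a smooth hypersurface between two weak flows recalls Ilmanen's proof of the avoidance principle [Il]. Replacing short jumps by a local move is a geometric analogue of a standard approximation of Lévy processes [AR].

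## 2. Preliminaries

### 2.1 Subflows

We call a bounded continuous $u$ a *subsolution* of (2) if the following holds. Let $\phi$ be smooth, and let $u-\phi$ attain its maximum over $I\times\mathbb R^N$ at $(t,x)$, where $I\subset(0,\infty)$ is an open interval. Then, at $(t,x)$:

- if $D\phi\ne0$, then $\phi_t\le|D\phi|\,\kappa(x,\{\phi(t,\cdot)\ge\phi(t,x)\})$;
- if $D\phi=0$ and $D^2\phi=0$, then $\phi_t\le0$.

For (3), the first inequality is replaced by $\phi_t\le\Delta_1\phi$. If $u$ is a solution in the sense of [I, IS, CGG, ES], then $u$ and $-u$ are subsolutions. We use nothing else about solutions.

A *subflow* is a set $E=\{(t,x):u(t,x)\ge c\}$ with $u$ a subsolution. Its time slices are denoted $E_t$. The next two lemmas are of a standard type.

**Lemma 5.** *Let $E$ be a subflow and $\rho>0$. Let $V\ge q(\infty,\rho)$ for (2), or $V\ge d/\rho$ for (3). If $\operatorname{dist}(y,E_t)\ge a$, $s\ge 0$ and $a-Vs>\rho$, then $\operatorname{dist}(y,E_{t+s})\ge a-Vs$.*

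*Proof.* We may take $t=0$. Choose $\iota>0$ so small that $b(\tau)=a-2\iota-V\tau>\rho$ on $[0,s+\iota]$. Let $c'<c$ be the maximum of $u(0,\cdot)$ on $\bar B(y,a-\iota)$. Let $\Theta$ be smooth and bounded, with $\Theta=0$ on $(-\infty,0]$, $\Theta'>0$ on $(0,\infty)$ and $\Theta(\iota)>\operatorname{osc}u$. For $\iota'>0$ put

$$\phi(\tau,x)=c'+\Theta\big(|x-y|-b(\tau)\big)+\frac{\iota'}{s+\iota-\tau}.$$

If $u-\phi$ is positive somewhere in $[0,s+\iota)\times\mathbb R^N$, it attains a positive maximum at a point with $\tau>0$. If $|x-y|\le b(\tau)$ there, then $D\phi=0$, $D^2\phi=0$ and $\phi_t>0$, which is impossible. Otherwise $\phi_t>V|D\phi|$. This is also impossible, because the superlevel set of $\phi$ is the complement of a ball of radius greater than $\rho$, whose curvature is at most $V$.

So $u\le\phi$. Let $\iota'\to0$ and then $\iota\to0$. ∎

**Lemma 6.** *Let $E$ be a subflow and $(s,y)\in E$ with $s>0$. Let $\psi$ be smooth near $(s,y)$, with $\psi(s,y)=0$, $D\psi(s,y)\neq0$, and $\psi\ge0$ on $E$ near $(s,y)$. Then, at $(s,y)$, we have $\psi_t\le|D\psi|\,\kappa(y,E_s)$ for (2), and $\psi_t\le\Delta_1\psi$ for (3).*

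*Proof.* Add $|(t,x)-(s,y)|^4$ to $\psi$ and glue the result to the constant $1$. We may then assume that $\psi$ is smooth, equals $1$ outside a compact subset of $(0,\infty)\times\mathbb R^N$, and is positive on $E\setminus\{(s,y)\}$.

Choose increasing diffeomorphisms $\Theta_j$ of $\mathbb R$ with $\Theta_j(c)=0$, $\Theta_j(\sup u)\le1/j$ and $\Theta_j(c-1/j)\le-j$. For large $j$, the function $\Theta_j(u)-\psi$ attains a maximum $c_j\ge0$ at some point $(s_j,y_j)$. There $\psi\le1/j$ and $u>c-1/j$, so $(s_j,y_j)\to(s,y)$.

Test $u$ with $\Theta_j^{-1}(\psi+c_j)$. For (3) this gives $\psi_t\le\Delta_1\psi$ at $(s_j,y_j)$, and we let $j\to\infty$. For (2) it gives

$$\psi_t\le|D\psi|\,\kappa\big(y_j,\{\psi(s_j,\cdot)\ge\psi(s_j,y_j)\}\big)\qquad\text{at }(s_j,y_j).$$

These sets have exterior balls of a fixed radius at $y_j$. Apply (1), let $j\to\infty$ using Fatou's lemma, and then let $\delta\to0$. This gives $\psi_t\le|D\psi|\,\kappa(y,\{\psi(s,\cdot)\ge0\})$ at $(s,y)$.

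Finally, apply this inequality to $\psi-\psi_i$, where $\psi_i\ge0$ are smooth, compactly supported in $((0,\infty)\times\mathbb R^N)\setminus E$, and increase to $+\infty$ on that set. The superlevel sets at time $s$ decrease to $E_s$, and monotone convergence completes the proof. ∎

### 2.2 Winning sets

For a closed set $F$, let $W(F)$ be the set of points from which *each* of the two players can force the token to be in $F$ after one round. Define $W_0(F)$ in the same way for Step 3 alone. If $\varepsilon=0$, then $W_0(F)=F$.

**Lemma 7.** *Let $p\le\theta\,m(x,F)$. Suppose that either $p\ge0$ and $\bar B(x,p)$ meets $W_0(F)$, or $p<0$ and $\bar B(x,|p|)\subset W_0(F)$. Then $x\in W(F)$.*

*Proof.* Paul offers $A=(F-x)\cap\{|z|>\delta\}$. Every offered jump lands in $F$, and $p(A)=\theta m(x,F)\ge p$.

Carol, faced with any offer $A$, jumps into $F$ if she can. If she cannot, then $A\subset F^c-x$, so $-p(A)\ge\theta m(x,F)\ge p$, and she declines.

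In both cases, if no jump is made, the signed push in favour of the player concerned is at least $p$. That player can therefore ensure that the token is in $W_0(F)$ after Step 2. ∎

A *discrete superflow* is a sequence of closed sets with $W(F_k)\subset F_{k+1}$. We always write $Z_k=F_k^c$. For each $c$, both $\{S^kg\ge c\}$ and $\{S^kg\le c\}$ are discrete superflows, by the strategies of Paul and Carol respectively.

**Lemma 8.** *Suppose that, for every subflow and every discrete superflow, $\operatorname{dist}(E_0,Z_0)\ge a$ implies $E_{nh}\subset F_n$. Then every solution satisfies $\|S^ng-u(nh,\cdot)\|_\infty\le\omega_g(a)$.*

*Proof.* Fix $x$ and put $c=u(nh,x)$. Take $E=\{u\ge c\}$ and $F_k=\{S^kg\ge c-\omega_g(a)\}$. Then $\operatorname{dist}(E_0,Z_0)\ge a$, so $x\in F_n$. For the opposite inequality take $E=\{-u\ge-c\}$ and $F_k=\{S^kg\le c+\omega_g(a)\}$. ∎

## 3. Proof of Theorem 1

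Choose $\eta>q(\delta,\rho)+\Lambda_\delta(3Vh)$ with $nh\eta\le\rho$. By Lemma 8 and induction, it suffices to prove that for $D\ge2\rho$,

$$\operatorname{dist}(E_{kh},Z_k)\ge D\quad\Longrightarrow\quad\operatorname{dist}(E_{(k+1)h},Z_{k+1})\ge D-\eta h.$$

Let $y\in Z_{k+1}$ and $m=m(y,F_k)$, so that $|m|\le V$. For $0\le t\le2h$ put

$$a(t)=\operatorname{dist}(y,E_{kh+t}),\qquad b(t)=D+(h-t)m-\eta t.$$

We must show that $a(h)\ge b(h)$.

Since $y\notin W(F_k)$, Lemma 7 shows that $\bar B(y,hm)\subset Z_k$ if $m\ge0$, and that $\bar B(y,h|m|)$ meets $Z_k$ if $m<0$. In both cases $a(0)\ge D+hm=b(0)$. By Lemma 5, on $[0,2h]$,

$$a(t)\ge D-3Vh>\rho,\qquad\operatorname{dist}(E_{kh+t},Z_k)\ge D-2Vh. \tag{4}$$

Suppose $a(h)<b(h)$. Let $\pi$ be smooth and nondecreasing, zero on $[0,h]$, and large at $2h$. The lower semicontinuous function $a-b+\pi$ attains a negative minimum $c_0$ at some $t\in(0,2h)$. Choose $x\in E_{kh+t}$ with $|x-y|=a(t)$. Apply Lemma 6 to $\psi(kh+\tau,z)=|z-y|-b(\tau)+\pi(\tau)-c_0$, and then use (1). This gives

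$$m+\eta\le\kappa(x,E_{kh+t})\le q(\delta,\rho)+m(x,E_{kh+t}).$$

Since $|x-y|<b(t)\le D+Vh$, there is $\hat y$ with $|\hat y-y|\le3Vh$ and $|\hat y-x|<D-2Vh$. By (4), $E_{kh+t}+\hat y-x\subset F_k$. Hence

$$m(x,E_{kh+t})\le m(\hat y,F_k)\le m+\Lambda_\delta(3Vh).$$

The last two displays contradict the choice of $\eta$. ∎

## 4. Consistency, uniformly in $\alpha$

From now on $K=K_\alpha$ and the parameters are those of Theorem 2. Constants $C$, and the meaning of "$\varepsilon$ small", depend only on $N$ and $\alpha_0$ unless stated otherwise. Put

$$\beta=\begin{cases}\min\{2\alpha,(1+\alpha)/2\},&N\le3,\\ \min\{2\alpha,(1+\alpha)/3\},&N\ge4,\end{cases}\qquad\quad r=\varepsilon^{\beta/2}.$$

Then $\gamma=\beta/(1+\alpha+\beta)$, and for $\varepsilon\le1$,

$$h\le\theta\le r^4,\qquad\varepsilon^2\le\theta\le r\varepsilon,\qquad\varepsilon\le r^2,\qquad\text{and }\ \varepsilon\le r^3\ \text{ if }N\ge4. \tag{5}$$

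Write $x=(x',x_N)$, and let $\nu(w)=K(w,0)$ for $w\in\mathbb R^d$. For $\alpha<1$, direct computation gives

$$\int_{|w|<a}w\otimes w\,\nu(w)\,dw=a^{1-\alpha}I,\qquad2\int_{|w|>a}\nu(w)\,dw=\lambda a^{-1-\alpha}, \tag{6}$$

$$0\le\nu(w)-K(w,\sigma)\le C\nu(w)\frac{\sigma^2}{|w|^2},\qquad|\partial_\sigma K(w,\sigma)|\le C\nu(w)\frac{|\sigma|}{|w|^2}. \tag{7}$$

Fix $R=1/100$ and $Q=\{|z'|<R,\ |z_N|<R\}$. The far part of the curvature is

$$\Phi(x,F)=\int_{Q^c}\chi_F(x+z)K(z)\,dz.$$

It is monotone in $F$. It is $C$-Lipschitz in $x$, because $K\mathbf 1_{Q^c}$ has total variation at most $C$.

For a function $\varphi$ on $\mathbb R^d$, with increments $a_\pm=\varphi(x'\pm w)-\varphi(x')$, the near part is

$$\mathcal H\varphi(x')=\int_{|w|<R}J_w(a_+,a_-)\,dw,\qquad J_w(a_+,a_-)=\int_{-a_-}^{a_+}K(w,\sigma)\,d\sigma.$$

The last integral is oriented. If $|a_\pm|<R$ for all $|w|<R$, Fubini's theorem shows that $\mathcal H\varphi(x')$ is the contribution of $Q$ to the curvature of $\{y_N\le\varphi(y')\}$ at $(x',\varphi(x'))$.

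For $\alpha=1$ we have $\Phi=m=\lambda=0$, and we set $\mathcal H=\Delta$.

**Lemma 9.** *For each $M\ge1$ there are $C_M,\varepsilon_M>0$ with the following property. Let $\varepsilon\le\varepsilon_M$, let $x\in\mathbb R^N$, let $F$ be closed, and let $\varphi$ be smooth on $B(x',R)$. Put $\xi=x_N-\varphi(x')$. Assume:*

1. *$|\xi|\le Mh$, and for $|w|<R$ we have $|\varphi(x'+w)-\varphi(x')|\le R/2$ and $|D\varphi(x'+w)|\le M(r+|w|)$;*
2. *$|D^j\varphi|\le Mr^{2-j}$ on $B(x',r)$ for $j=2,3,4$;*
3. *$F\supset\{y\in x+Q:\ y_N\le\varphi(y')\}$.*

*If*

$$\xi\le h\big(\mathcal H\varphi(x')+\Phi(x,F)-C_Mr^2\big), \tag{8}$$

*then $x\in W(F)$.*

*Proof.* In this proof constants may depend on $M$, but not on $C_M$.

**Step 1: the offer.** We claim that

$$m(x,F)\ge\Phi(x,F)+\mathcal H\varphi(x')-\varepsilon^{1-\alpha}\Delta\varphi(x')-\frac{\lambda\xi}{\theta}-C_1r^2. \tag{9}$$

This is trivial if $\alpha=1$. If $\alpha<1$, assumption 3 gives

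$$m(x,F)\ge\Phi(x,F)+\int_{|w|<R}I_w\,dw,\qquad I_w=\int_{-a_-+\xi}^{a_+-\xi}K^\varepsilon(w,\sigma)\,d\sigma.$$

We have $|a_\pm|\le M|w|(r+|w|)$, and $|\xi|\le Mr\varepsilon$ by (5).

For $\varepsilon<|w|<R$, (7) gives $I_w=J_w-2\xi\nu(w)\big(1+O(r^2+|w|^2)\big)$. By (5) and (6),

$$\int_{\varepsilon<|w|<R}(I_w-J_w)\,dw=-\frac{\lambda\xi}{\theta}+O(r^2).$$

For $|w|\le\varepsilon$, the interval of integration in $I_w$ has length $|a_++a_--2\xi|\le C\theta$, and $|\sigma|\le Cr\varepsilon$ on it. Thus $I_w=0$ unless $|w|\ge(1-Cr^2)\varepsilon$. Since $K^\varepsilon\le C\varepsilon^{-N-\alpha}$,

$$\int_{|w|\le\varepsilon}|I_w|\,dw\le Cr^2\varepsilon^d\,\theta\,\varepsilon^{-N-\alpha}=Cr^2.$$

Also for $|w|\le\varepsilon$, we have $a_++a_-=D^2\varphi(x')(w,w)+O(|w|^4/r^2)$ and $J_w=\nu(w)(a_++a_-)(1+O(r^2))$. By (5) and (6),

$$\int_{|w|\le\varepsilon}J_w\,dw=\varepsilon^{1-\alpha}\Delta\varphi(x')+O(r^2).$$

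These three estimates prove (9).

**Step 2: the Paul–Carol move.** Let $\psi(y)=\varphi(y')-y_N$. We claim that for $|y-x|\le r^3$,

$$\psi(y)+\varepsilon^2\Delta\varphi(x')\ge C_2\varepsilon^2r^2\quad\Longrightarrow\quad y\in W_0(F). \tag{10}$$

Note that $\Delta_1\psi(y)=\Delta\varphi(x')+O(r^2)$.

Given any frame $(v_i)$, let $\vartheta=\max_i|D\psi(y)\cdot v_i|$. Since $|D\psi|\ge1$, one of the two unit normals to the frame is within $C\vartheta$ of $D\psi/|D\psi|$. Hence $\sum_iD^2\psi(v_i,v_i)\ge\Delta_1\psi-C\vartheta$ at $y$.

Average the identity

$$\max_\pm\psi(y\pm\zeta_b)=\tfrac12\big(\psi(y+\zeta_b)+\psi(y-\zeta_b)\big)+\tfrac12\big|\psi(y+\zeta_b)-\psi(y-\zeta_b)\big|$$

over all sign vectors $b$. The average of $|D\psi(y)\cdot\zeta_b|$ is at least $\varepsilon\vartheta$. Taylor's formula therefore gives

$$\max_b\psi(y+\zeta_b)\ge\psi(y)+\varepsilon^2\Delta_1\psi(y)-C\varepsilon^2\vartheta-C\frac{\varepsilon^4}{r^2}+\Big(\varepsilon\vartheta-C\frac{\varepsilon^3}r\Big)_+ .$$

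When $C\varepsilon\le1$, the last term is at least $C\varepsilon(\varepsilon\vartheta-C\varepsilon^3/r)$. Using $\varepsilon\le r^2$, we obtain, for every frame,

$$\max_b\psi(y+\zeta_b)\ge\psi(y)+\varepsilon^2\Delta\varphi(x')-C\varepsilon^2r^2. \tag{11}$$

This gives Carol's strategy. Paul needs one frame for which (11) holds with $\min_b$ in place of $\max_b$.

- If $N=2$, the intermediate value theorem gives $v_1$ for which the two values $\psi(y+\zeta_b)$ are equal.
- If $N=3$, the four points $\zeta_b$ are the endpoints of two orthogonal diameters of the sphere of radius $2\varepsilon$, and every such pair of diameters arises from a frame. Dyson's theorem [Dy] states that a continuous real function on the 2-sphere takes a common value at the four endpoints of some two orthogonal diameters. So again Paul can make all the values equal.
- If $N\ge4$, Paul takes an orthonormal basis of $D\psi(y)^\perp$ that diagonalizes the restriction of $D^2\psi(y)$. Then $\psi(y+\zeta_b)=\psi(y)+\varepsilon^2\Delta_1\psi(y)+O(\varepsilon^3/r)$ for all $b$, and $\varepsilon^3/r\le\varepsilon^2r^2$ by (5).

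This proves (10).

**Step 3: the push.** Put $p=\xi-\varepsilon^2\Delta\varphi(x')+(C_M-C_1)\theta r^2$. Since $\theta=(1+\lambda)h$, (8) and (9) give $p\le\theta m(x,F)$. Taking $\varepsilon_M$ small, we have $C_Mr^2\le1$ and $|p|\le C\theta\le r^3$.

If $p\ge0$, the point $y=x-pe_N$ satisfies $\psi(y)=p-\xi$. If $p<0$, every $y\in\bar B(x,|p|)$ satisfies $\psi(y)\ge p-\xi-C\theta r^2$, because $|D\psi|\le1+Cr^2$ on that ball. For $C_M$ large, (10) applies to these points in both cases. Lemma 7 gives $x\in W(F)$. ∎

We now fix a speed bound. Polar coordinates give

$$q(\infty,1/4)\le C(1-\alpha)\int_0^\infty\min(a,1)\,a^{-1-\alpha}\,da\le C.$$

Fix $V=V(N,\alpha_0)$ such that $V-1\ge\max\{4d,\ q(\infty,1/4)\}$ for all $\alpha\in[\alpha_0,1]$. Lemma 5 then holds with this $V$ and $\rho=1/4$.

**Lemma 10.** *For $\varepsilon$ small and every discrete superflow, $\operatorname{dist}(y,Z_k)\ge a\ge1/2$ implies $\operatorname{dist}(y,Z_{k+1})\ge a-Vh$.*

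*Proof.* Each $x\in\bar B(y,a-Vh)$ lies at depth exactly $Vh$ in some closed ball $B\subset\bar B(y,a)\subset F_k$ of radius $1/4$. Choose coordinates in which the top of $B$ is $0$ and $x=-Vhe_N$. Let $\varphi$ describe the upper hemisphere of $B$.

Assumptions 1–3 of Lemma 9 hold with $\xi=-Vh$ and $M=M(V)$. The curvature of $B$ is $\mathcal H\varphi(0)+\Phi(0,B)\ge1-V$, and $\Phi(x,F_k)\ge\Phi(0,B)-CVh$. So (8) holds for small $\varepsilon$, and $x\in F_{k+1}$. ∎

## 5. The avoidance estimate

**Proposition 11.** *There are $C_*\ge1$ and $\varepsilon_0>0$, depending only on $N$ and $\alpha_0$, with the following property. Let $\varepsilon\le\varepsilon_0$ and $\eta=C_*r^2$. If a subflow and a discrete superflow satisfy $\operatorname{dist}(E_0,Z_0)\ge3$, then*

$$\operatorname{dist}(E_{kh},Z_k)\ge\ell_k:=2-\eta kh\qquad\text{whenever }\eta kh\le1.$$

*Proof.* All constants denoted $C$ or $C_i$ below are independent of $C_*$. We choose $\varepsilon_0$ last, and in particular so that $\eta\le1$.

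Suppose the estimate first fails at $k=n$. By Lemmas 5 and 10, $\operatorname{dist}(E_{kh},Z_k)\ge3-2Vkh\ge2$ for $kh\le1/(2V)$. Hence $nh>1/(2V)$.

**Step 1: normalization.** Let $k\le n$ and $s\ge0$ satisfy $V|s-kh|\le1/4$. Put $j=\min\{\lfloor s/h\rfloor,k,n-1\}$. The estimate holds at index $j$, and $(s-jh)+(k-j)h\le|s-kh|+2h$. Lemmas 5 and 10 therefore give

$$\operatorname{dist}(E_s,Z_k)\ge\ell_k-V|s-kh|-2Vh.$$

Choose $\bar y\in E_{nh}$ and $\bar z\in Z_n$ with $\ell:=|\bar z-\bar y|<\ell_n$. By the last display, $\ell\ge1/2$. Rotate so that $\bar z-\bar y=\ell e_N$.

Translate $E$ by $-\bar y$, translate the sets $F_k,Z_k$ by $-\bar z$, and shift time by $-nh$. These operations preserve subflows and discrete superflows. From now on we index the discrete sets by their time $\tau\in h\mathbb Z$, $\tau\le0$.

Put $t_0=1/(8V)$. Now $0\in E_0$ and $0\in Z_0$. For $|s|,|\tau|\le t_0$ and all $y\in E_s$, $z\in Z_\tau$,

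$$|z-y+\ell e_N|\ge\ell+\eta|\tau|-V|s-\tau|-2Vh. \tag{12}$$

We shall use the elementary inequality

$$|v+\ell e_N|\le\ell+v_N+2|v'|^2\qquad\text{for }v_N\ge-1/4. \tag{13}$$

Let $\mathcal B=[-t_0,t_0]\times\bar B(0,1/8)$ and $\mathcal D=\{(\tau,z)\in\mathcal B:\ \tau\in h\mathbb Z,\ \tau\le0,\ z\in Z_\tau\}$. For $(s,y)\in E\cap\mathcal B$ and $(\tau,z)\in\mathcal D$, (12) and (13) give

$$y_N\le z_N-\eta|\tau|+2|y'-z'|^2+V|s-\tau|+2Vh. \tag{14}$$

**Step 2: a regularized graph.** For $(t,x')\in\mathbb R\times\mathbb R^d$ define the sup-convolution

$$f(t,x')=\max_{(s,y)\in E\cap\mathcal B}\Big\{y_N-4|x'-y'|^2-2V\sqrt{(t-s)^2+h^2}\Big\}.$$

The function $f$ is $2V$-Lipschitz in $t$ and is semiconvex jointly in $(t,x')$. Moreover $f+4|x'|^2$ is convex in $x'$. Where the spatial gradient exists, $Df=8(y'-x')$ for any maximizer $(s,y)$.

Combine (14) with $2|y'-z'|^2\le3|x'-y'|^2+6|x'-z'|^2$. For any maximizer $(s,y)$ and any $(\tau,z)\in\mathcal D$, we get

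$$f(t,x')+|x'-y'|^2+V|t-s|\le z_N-\eta|\tau|+6|x'-z'|^2+V|t-\tau|+2Vh. \tag{15}$$

Since $(0,0)$ belongs to both $E$ and $\mathcal D$, it follows that

$$|f(t,x')|\le6|x'|^2+2V|t|+2Vh. \tag{16}$$

Let $U=\{|t|\le r^2,\ |x'|\le r\}$. Let $\bar f$ be the convolution of $f$ with a fixed smooth nonnegative mollifier, rescaled parabolically to have support in $U$. By (15) and (16), there is $C_0\ge1$ with

$$\bar f(0,0)\ge-C_0r^2,\qquad\bar f(\tau,z')\le z_N-\eta|\tau|+C_0r^2\quad\text{on }\mathcal D.$$

**Step 3: a contact point.** For a constant $L$ to be fixed, define on $\mathcal D$

$$G(\tau,z)=z_N-\bar f(\tau,z')+Lr^2|z'|^2+\tfrac12\eta\tau.$$

Then $G\ge\frac12\eta|\tau|+Lr^2|z'|^2-C_0r^2$ and $G(0,0)\le C_0r^2$. So $G_0:=\inf_{\mathcal D}G$ satisfies $|G_0|\le C_0r^2$.

Fix, for the rest of the proof, a point $(\tau,z)\in\mathcal D$ with $G(\tau,z)\le G_0+hr^2$. It satisfies

$$\tfrac12\eta|\tau|+Lr^2|z'|^2\le3C_0r^2,\qquad|z_N-\bar f(\tau,z')|\le5C_0r^2. \tag{17}$$

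If $C_*\ge L$, then $|\tau|\le6C_0/L$ and $|z'|^2\le3C_0/L$. By (16) and (17), we can therefore fix $L=L(N,\alpha_0)$ so large that $|\tau|\le t_0/2$ and $|z|\le R$, whenever $C_*\ge L$ and $\varepsilon$ is small.

Put $\tau'=\tau-h$ and

$$\varphi(x')=\bar f(\tau',x')-Lr^2|x'|^2-\tfrac12\eta\tau'+G_0.$$

By the definition of $G_0$, every $y\in Z_{\tau'}\cap B(0,1/8)$ has $y_N\ge\varphi(y')$. Since $F_{\tau'}$ is closed,

$$F_{\tau'}\supset\{y\in z+Q:\ y_N\le\varphi(y')\}. \tag{18}$$

Let $\xi=z_N-\varphi(z')$. Then

$$\xi=G(\tau,z)-G_0+\bar f(\tau,z')-\bar f(\tau',z')-\tfrac12\eta h.$$

We have $|\bar f_t|\le2V$, $|\bar f_{tt}|\le C/r^2$ and $h\le r^4$. Therefore

$$|\xi|\le Ch,\qquad\xi\le h\big(\bar f_t(\tau',z')+Cr^2-\tfrac12\eta\big). \tag{19}$$

We shall show that Lemma 9 applies at $z$.

**Step 4: flatness.** By (17), there is a point of $(\tau,z')+U$ at which $f\ge z_N-Cr^2$. By (15), a maximizer $(\hat s,\hat y)$ for that point satisfies

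$$|\hat y'-z'|\le Cr,\qquad|\hat s-\tau|\le Cr^2,\qquad\hat y_N\ge z_N-Cr^2.$$

Use $(\hat s,\hat y)$ as a competitor for a lower bound on $f$, and use (15) for an upper bound. For $|t-\tau|\le2r^2$ and all $x'$, this gives

$$|f(t,x')-z_N|\le8|x'-z'|^2+Cr^2. \tag{20}$$

Insert (20) into (15). For the same $(t,x')$, every maximizer satisfies $|x'-y'|^2+|t-s|\le C(r^2+|x'-z'|^2)$. Consequently

$$|Df(t,x')|\le C(r+|x'-z'|)\qquad\text{for }|t-\tau|\le2r^2\text{ and a.e. }x'. \tag{21}$$

Moreover, if $(t,x')\in U':=(\tau',z')+U$, then every maximizer satisfies

$$|y'-z'|\le Cr,\qquad|s-\tau'|+|y_N-z_N|\le Cr^2. \tag{22}$$

Mollifying (21) gives $|D\varphi(z'+w)|\le C(r+|w|)$ for $|w|<R$, and $|D^j\varphi|\le Cr^{2-j}$ on $B(z',r)$ for $j=2,3,4$. By (20), $|\varphi(z'+w)-\varphi(z')|\le8(R+r)^2+Cr^2\le R/2$ for $|w|<R$.

Together with (18) and (19), this verifies assumptions 1–3 of Lemma 9 for $z$, $F_{\tau'}$ and $\varphi$, with a constant $M$ independent of $C_*$.

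**Step 5: the differential inequality for $f$.** We claim that, almost everywhere in $U'$,

$$f_t\le\mathcal Hf+\Phi(z,F_{\tau'})+Cr^2, \tag{23}$$

where $\mathcal H$ acts in the space variable.

By Alexandrov's theorem, $f$ has a second-order Taylor expansion at almost every point. Fix such a point $(t,x')\in U'$ and a maximizer $(s,y)$. By (22), $|s|<t_0$ and $y+Q\subset B(0,1/8)$. The definition of $f$ gives

$$v_N\le f(t+\sigma,x'+v')-f(t,x')\qquad\text{whenever }(s+\sigma,y+v)\in E\cap\mathcal B. \tag{24}$$

Let $T(\sigma,v')$ be the second-order Taylor polynomial of the right side. For every $\iota>0$, Lemma 6 applies to

$$\psi(s+\sigma,y+v)=T(\sigma,v')+\iota(\sigma^2+|v'|^2)-v_N.$$

If $\alpha=1$, let $\iota\to0$ and use $D^2f\ge-8I$ and $|Df|\le Cr$. This gives

$$f_t\le\Delta f-\frac{D^2f(Df,Df)}{1+|Df|^2}\le\Delta f+Cr^2,$$

which is (23).

If $\alpha<1$, Lemma 6 gives $f_t/\sqrt{1+|Df|^2}\le\kappa(y,E_s)$. The left side is at least $f_t-Cr^2$, since $|f_t|\le2V$. By (20), the increments $f(t,x'\pm w)-f(t,x')$ have absolute value less than $R$ for $|w|<R$. Hence (24) with $\sigma=0$ gives

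$$f_t\le\mathcal Hf(t,x')+\Phi(y,E_s)+Cr^2.$$

To compare the far parts, put $\hat z=z-C_3r^2e_N$ and $v=\hat z-y$. By (13) and (22), for $C_3$ large,

$$|v+\ell e_N|<\ell-V|s-\tau'|-2Vh.$$

Inequality (12) holds for all points of $E_s$ and $Z_{\tau'}$, so $E_s+v\subset F_{\tau'}$. Therefore

$$\Phi(y,E_s)\le\Phi(\hat z,F_{\tau'})\le\Phi(z,F_{\tau'})+Cr^2.$$

This proves (23).

**Step 6: mollification almost commutes with $\mathcal H$.** Let a bar denote the average over $(t,x')\in U'$ against the mollifier centred at $(\tau',z')$. We claim that

$$\overline{\mathcal Hf}\le\mathcal H\varphi(z')+Cr^2. \tag{25}$$

If $\alpha=1$, the singular part of the distributional Laplacian of $f$ is nonnegative, by semiconvexity. Hence $\overline{\Delta f}\le\Delta\bar f(\tau',z')=\Delta\varphi(z')+2dLr^2$.

Now let $\alpha<1$. For $|w|<R$ put

$$a_\pm=f(t,x'\pm w)-f(t,x'),\qquad b_\pm=\varphi(z'\pm w)-\varphi(z').$$

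Then

$$\overline{a_\pm}-b_\pm=Lr^2\big(|w|^2\pm2z'\cdot w\big). \tag{26}$$

Semiconvexity gives $a_++a_-\ge-8|w|^2$, so $J_w(a_+,a_-)\ge-8|w|^2\nu(w)$. This lower bound is integrable, and Fubini's theorem applies. By (6), it suffices to prove

$$\overline{J_w(a_+,a_-)}\le J_w(b_+,b_-)+Cr^2|w|^2\nu(w). \tag{27}$$

*Case $|w|<r$.* By Step 4, $|a_\pm|,|b_\pm|\le Cr|w|$. By (7), $(1-Cr^2)\nu(w)\le K(w,\sigma)\le\nu(w)$ on both intervals of integration. Since $a_++a_-\ge-8|w|^2$ and $|b_++b_-|\le C|w|^2$,

$$J_w(a_+,a_-)\le\nu(w)\big(a_++a_-+Cr^2|w|^2\big),$$

$$J_w(b_+,b_-)\ge\nu(w)\big(b_++b_--Cr^2|w|^2\big).$$

Averaging and using (26) gives (27).

*Case $r\le|w|<R$.* Now $|a_\pm|,|b_\pm|\le C|w|^2$. By (21) and the Lipschitz bound in time, the oscillation of $a_\pm$ over $U'$ is at most $Cr|w|$. With (26), this gives $|a_\pm-b_\pm|\le Cr|w|$.

By (7), $|\partial_\sigma K|\le C\nu(w)$ for $|\sigma|\le C|w|^2$. Taylor's formula therefore gives

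$$J_w(a_+,a_-)\le J_w(b_+,b_-)+\sum_\pm K(w,b_\pm)(a_\pm-b_\pm)+Cr^2|w|^2\nu(w).$$

Average this inequality and insert (26). By (7), $K(w,b_\pm)=\nu(w)(1+O(|w|^2))$. So the two terms containing $\pm2z'\cdot w$ cancel up to $O(r^2|w|^3\nu(w))$. This proves (27), and hence (25).

**Step 7: conclusion.** Average (23), and use (25) and (19). We obtain

$$\xi\le h\Big(\mathcal H\varphi(z')+\Phi(z,F_{\tau'})+\big(C-\tfrac12C_*\big)r^2\Big).$$

Choose $C_*\ge\max\{1,\ L,\ 2(C+C_M)\}$, and then choose $\varepsilon_0$ small. Lemma 9 gives $z\in W(F_{\tau'})\subset F_\tau$. This contradicts $z\in Z_\tau$. ∎

## 6. Proofs of the remaining results

### Proof of Theorem 2

**(a)** Put

$$\tilde\varepsilon=\min\{\varepsilon_0,1/C_*\}\;n^{-1/(1+\alpha+\beta)},\qquad\rho=\varepsilon/\tilde\varepsilon.$$

The change of variables $(t,x)\mapsto(t/\rho^{1+\alpha},x/\rho)$ preserves the equation. It turns the game with step $\varepsilon$ into the game with step $\tilde\varepsilon$. For the rescaled game,

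$$\tilde\eta\,n\tilde h\le C_*\,n\,\tilde\varepsilon^{\,1+\alpha+\beta}\le1.$$

By Proposition 11, in the original variables, $\operatorname{dist}(E_0,Z_0)\ge3\rho$ implies $\operatorname{dist}(E_{nh},Z_n)\ge\rho$. Lemma 8 bounds the error by $\omega_g(3\rho)$.

Finally, $n=t/h\le(1+2d)\,t\,\varepsilon^{-1-\alpha}$. Hence

$$\rho\le C\,t^{\frac1{1+\alpha+\beta}}\,\varepsilon^{\frac{\beta}{1+\alpha+\beta}}=C\,t^{\frac{1-\gamma}{1+\alpha}}\,\varepsilon^\gamma.$$

**(b)** Every push has length at most

$$p_0=\theta\,\mu(\mathbb R^N)=\frac{N|B^N|}{|B^d|}\,\frac{1-\alpha}\alpha\,\varepsilon.$$

Paul may offer the empty set, and Carol may always decline. Thus $D_{-p_0}Pg\le S_\alpha g\le D_{p_0}Pg$, and so $\|S_\alpha g-Pg\|_\infty\le\omega_g(p_0)$. Both operators are nonexpansive and do not increase the modulus of continuity, so the estimate follows by induction on $n$. If $\alpha=1$, then $p_0=0$ and $S_1=P$. ∎

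### Proof of Corollary 3

We may assume $\operatorname{Lip}(g)=1$. By Theorem 2(a), $u_\alpha(t,\cdot)$ is a uniform limit of game values, so it is 1-Lipschitz. Apply Lemma 5 to $\pm u_\alpha$, with $\rho=a/4$ and speed $Ca^{-\alpha}$. This gives

$$|u_\alpha(t+s,x)-u_\alpha(t,x)|\le Cs^{1/(1+\alpha)}\qquad(1/2\le\alpha\le1).$$

Take $\varepsilon=(1-\alpha)^{1/(1+\gamma_N)}$ and $n=\lfloor t/\varepsilon^2\rfloor$. The time step of $S_\alpha$ is $h=\varepsilon^2\cdot\varepsilon^{\alpha-1}/(1+\lambda)$, so

$$|nh-t|\le\varepsilon^2+CT(1-\alpha)(1+|\log\varepsilon|).$$

Compare in turn $u_\alpha(t)$, $u_\alpha(nh)$, $S_\alpha^ng$, $P^ng$, $u_1(n\varepsilon^2)$ and $u_1(t)$. Both parts of Theorem 2 and the time regularity give

$$\|u_\alpha(t,\cdot)-u_1(t,\cdot)\|_\infty\le C(N,T)\Big(\varepsilon^{\gamma_N}+\frac{1-\alpha}\varepsilon+\varepsilon+\sqrt{(1-\alpha)(1+|\log\varepsilon|)}\Big).$$

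Each term in the bracket is at most $C(1-\alpha)^{\gamma_N/(1+\gamma_N)}$. ∎

### Proof of Theorem 4

Take $\alpha=\beta=1$, $\varepsilon=\sqrt h$ and $r=h^{1/4}$, in every dimension. Redefine $W(F)=\{\Gamma_h*\chi_F>0\}$.

The operator $\mathcal M_h$ is monotone and commutes with translations and constants. The sets $\{\mathcal M_h^kg\ge c\}$ and $\{\mathcal M_h^kg\le c\}$ are discrete superflows for this $W$, so Lemma 8 holds for $\mathcal M_h$.

The proofs of Lemma 10, Proposition 11 and Theorem 2(a) use only three facts about the scheme: its invariance under rigid motions and scaling, the inequality $h\le r^4$, and the statement of Lemma 9. It remains to prove that statement for the new $W$.

Write $\Gamma_h(w,\sigma)=\Gamma_h'(w)\,(4\pi h)^{-1/2}e^{-\sigma^2/4h}$, where $\Gamma_h'$ is the heat kernel of $\mathbb R^d$. The mass of $\Gamma_h$ outside $\{|w|<r,\ |\sigma|<R\}$ is $O(h^2)$. Under assumptions 1–3 of Lemma 9,

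$$\sqrt{4\pi h}\;(\Gamma_h*\chi_F)(x)\ge\int_{|w|<r}\Gamma_h'(w)\int_{-a_-+\xi}^{a_+-\xi}e^{-\sigma^2/4h}\,d\sigma\,dw-Ch^2.$$

On the inner interval $|\sigma|\le C(r|w|+h)$. The inner integral therefore equals

$$D^2\varphi(x')(w,w)-2\xi+O\Big(\frac{|w|^4}{r^2}+\big(|w|^2+h\big)\Big(\frac{r^2|w|^2}h+h\Big)\Big).$$

Integrating in $w$ and using $h=r^4$, we get

$$\sqrt{4\pi h}\;(\Gamma_h*\chi_F)(x)\ge2h\Delta\varphi(x')-2\xi-Chr^2.$$

The right side is positive under (8), if $C_M$ is large. So Lemma 9 holds, and the proof of Theorem 2(a) gives the estimate with $\gamma=1/3$. ∎
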